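\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\H{{\mathcal H}}
\def\hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\supp{\operatorname{supp}}
\def\first{\operatorname{first}}
\def\last{\operatorname{last}}
\def\jump{\operatorname{jump}}
\def\bw{{\underline w}}
\def\bu{{\underline u}}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\eps{\epsilon}
\def\si{\sigma}

\begin{document}

\title[Multiplicity one in type $B$]{Multiplicity one for skew shapes and affine Hecke algebras of type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

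\begin{abstract}
For affine Hecke algebras of type $B$ with unequal parameters, we show that the module induced from an arbitrary irreducible module and a skew shape module of type $A$ has multiplicity-free socle and cosocle. If $q$ is not a root of unity, no condition on the eigenvalues of the lattice operators is needed. For the extended algebra the multiplicities are at most two, and two is attained.
\end{abstract}
\maketitle

\section*{Introduction}

This paper concerns the modules $M\circ L$ obtained by parabolic induction from an irreducible module $M$ for an affine Hecke algebra of type $B$ and an irreducible module $L$ of type $A$. Miemietz \cite{M} treated the case where the lattice operators have a single eigenvalue $a\neq\pm1$ on $L$. She proved that the cosocle of $M\circ L$ is then irreducible, and that the one-step restriction of an irreducible module has multiplicity-free socle if the eigenvalues $\pm1$ do not occur. For $a=1$ the cosocle can be reducible.

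We prove that multiplicity one holds for all eigenvalues and for every \emph{calibrated} $L$, that is, every irreducible $L$ on which the lattice acts semisimply. For $q$ not a root of unity these are the skew shape modules \cite{R}. The ground field $F$ is algebraically closed of characteristic different from two, $q^4\neq1$, and the two other parameters of the algebra $\H_n^R$ are arbitrary. We write $\supp L$ for the set of eigenvalues of $X_1,\dots,X_m$ on $L$ and consider the condition
\begin{equation}\tag{$*$}
\text{every coset of $q^{2\mathbb Z}$ in $F^\times$ has at least two elements outside $\supp L$.}
\end{equation}
It is automatic if $q$ is not a root of unity, or if $q^2$ has order greater than $m+1$.

\begin{thmA}
Let $L$ be a calibrated $\H^A_m$-module satisfying $(*)$. For all irreducible modules $M$ for $\H^R_n$ and $N$ for $\H^R_{n+m}$,
$$\dim\hom(M\circ L,N)\leq1\qquad\text{and}\qquad\dim\hom(N,M\circ L)\leq 1.$$
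In particular, $M\boxtimes L$ occurs at most once in the socle of the restriction of $N$.
\end{thmA}

Most of \cite{M} deals with an extension $\H_n$ of $\H_n^R$ by a further lattice operator $X_0$. Let $\si$ be its automorphism changing the sign of $X_0$.

\begin{thmB}
Let $L$ be as in Theorem A, and let $M$ and $N$ be irreducible modules for $\H_n$ and $\H_{n+m}$. Then $\dim\hom(M\circ L,N)\leq2$. Equality requires $M\cong M^\si$, $N\cong N^\si$ and $-1\in\supp L$, and it occurs over $\mathbb C$ for $(n,m)=(1,8)$.
\end{thmB}

In type $A$, the one-step theorem of Grojnowski and Vazirani \cite{GV} was extended to ladder representations by Lapid and M\'inguez \cite{LM}, and to all $L$ with $L\circ L$ irreducible by Kang, Kashiwara, Kim and Oh \cite{KKKO}. In type $B$, the one-step branching rules away from $\pm1$ conjectured in \cite{EK} were proved by Varagnolo and Vasserot \cite{VV}. For larger $L$, the closest results we know concern classical $p$-adic groups, whose Iwahori--Hecke algebras include special cases of $\H_n^R$; calibrated modules correspond to ladder representations \cite{BC}. Lapid and Tadi\'c \cite{LT} study reducibility for a ladder and a cuspidal representation. Atobe \cite{A} proves that the socle is multiplicity-free when $L$ has rectangular shape and $M$ is of Arthur type, and that it is irreducible for all $M$ when the rectangle is shifted far enough. In Theorem A both the shape and $M$ are arbitrary.

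The first three sections fix notation and collect what is needed from Mackey theory and from type $A$. The fourth section handles the eigenvalues $\pm1$ by a version of the Gelfand--Kazhdan argument. In the fifth we remove the largest possible power of a segment from an irreducible module. This operation is modelled on \cite[Section 4]{M} and on the highest derivatives of Jantzen \cite{J} and of Atobe and M\'inguez \cite{AM}. The sixth section proves Theorem A. Its main point is that the segment can be chosen so that the problem reduces to the same problem for a \emph{single} new skew shape. The last section proves Theorem B and shows that neither calibration nor $(*)$ can be dropped from Theorem A.

\section{The Algebras}

Fix $p,q,r\in F^\times$ with $q^4\neq1$. The algebra $\H_n^R$ is generated by commuting elements $X_1^{\pm1},\dots,X_n^{\pm1}$ and by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B_n$ and
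\begin{gather*}
(T_0-p)(T_0+p^{-1})=0,\qquad X_1T_0=T_0X_1^{-1}+(p-p^{-1})X_1+(r-r^{-1}),\\
(T_i-q)(T_i+q^{-1})=0,\qquad T_iX_iT_i=X_{i+1}\qquad(i\geq1),\\
T_iX_j=X_jT_i\qquad(j\neq i,i+1).
\end{gather*}
The algebra of this name in \cite{M} is the case $r=p$. Omitting $T_0$ gives the affine Hecke algebra $\H_n^A$ of type $A$. We put $\H_0^R=F$ and denote its irreducible module by $\mathbf 1$. Modules are finite-dimensional unless stated otherwise. The module induced from $M\boxtimes L$ along $\H_n^R\otimes\H_m^A\subseteq\H_{n+m}^R$, or along $\H_n^A\otimes\H_m^A\subseteq\H_{n+m}^A$, is written $M\circ L$. This product is exact and associative.

Elements of $F^\times$ are called \emph{letters}. A \emph{weight} of a module is a word $(a_1,\dots,a_n)$ whose generalized eigenspace for $X_1,\dots,X_n$ is nonzero. The \emph{content} of a word is the multiset of its letters. In type $A$, contents are the same as central characters. We write $\eps_a(P)$ and $\eps_a^*(P)$ for the largest $k$ such that a weight of $P$ ends, respectively begins, with $k$ letters $a$.

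Let $\theta$ be the automorphism $T_i\mapsto T_{m-i}$, $X_i\mapsto X_{m+1-i}^{-1}$ of $\H_m^A$. The weights of the twist $L^\theta$ are those of $L$, reversed and with all letters inverted. Let $\tau$ be the antiautomorphism fixing all generators, and let $P^\tau$ be the corresponding dual of $P$. A bilinear form is \emph{contravariant} if $B(hx,y)=B(x,\tau(h)y)$ for all $h,x,y$.

\section{Mackey Filtration and Duality}

We recall \cite[Theorem 2.3, Corollary 2.7]{M}, whose proofs apply to $\H^R_n$ for all parameters. Let $M$ be an $\H_n^R$-module, $L$ an $\H_m^A$-module, and $\H_I=\H^R_{n+m-k}\otimes\H^A_k$. Order the minimal double coset representatives $x$ compatibly with the Bruhat order. The partial sums of the spaces $\H_IT_x\otimes(M\boxtimes L)$ then filter $M\circ L$ as an $\H_I$-module.

The representatives correspond to triples $(k_1,k_2,k_3)$ of nonnegative integers with sum $k$, where $k_2\le n$ and $k_1+k_3\le m$. To obtain the subquotient, restrict $M$ to $\H^R_{n-k_2}\otimes\H^A_{k_2}$ and $L$ to $\H^A_{k_1}\otimes\H^A_{m-k_1-k_3}\otimes\H^A_{k_3}$, and apply the exact functor of twisting and inducing which sends
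\begin{equation}\label{mackey}
(M_1\boxtimes M_2)\boxtimes(L_1\boxtimes L_2\boxtimes L_3)\longmapsto(M_1\circ L_2)\boxtimes(L_1^\theta\circ M_2\circ L_3).
\end{equation}

For $k=m$, the representative $d_j$ of $(j,0,m-j)$ is the signed permutation sending $n+i$ to $-(n+j+1-i)$ for $1\leq i\leq j$ and fixing the remaining positive indices. It is an involution. Modulo the terms belonging to earlier representatives,
\begin{equation}\label{twist}
T_{d_j}h\equiv\phi(h)T_{d_j}\quad\text{for }h\in\H_n^R\otimes\H^A_j\otimes\H^A_{m-j},\quad\text{where }\phi=1\otimes\theta\otimes1.
\end{equation}
Finally,
\begin{equation}\label{dual}
(M\circ L)^\tau\cong M^\tau\circ(L^\tau)^\theta.
\end{equation}

\section{Facts from Type $A$}

We use the following known results. Here $Y$ is an irreducible module of type $A$, and $n_a$ is the multiplicity of $a$ in its content. The \emph{neighbours} of $a$ are $aq^2$ and $aq^{-2}$.

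\begin{enumerate}
\item[(A1)] The Kato module $K(a^k)=(a)\circ\dots\circ(a)$ is the only irreducible $\H^A_k$-module with content $a^k$. It is free of rank one over the finite Hecke algebra. The kernels of $X_k-a$ and of $X_1-a$ on it are isomorphic to $K(a^{k-1})$. See \cite{GV} and \cite[Lemma 3.8]{M}.

\item[(A2)] We have $Y^\tau\cong Y$ and $(Y_1\circ Y_2)^\tau\cong Y_2^\tau\circ Y_1^\tau$. The module $Y\circ K(a^k)$ has irreducible cosocle $\tilde f_a^kY$, the $k$-th iterate of $\tilde f_a$. This cosocle has $\eps_a=\eps_a(Y)+k$, and all other composition factors have smaller $\eps_a$. The same holds for $K(a^k)\circ Y$ and $\eps^*_a$. See \cite{G,GV}.

\item[(A3)] Consider the Kac--Moody algebra whose Dynkin diagram is a coset of $q^{2\mathbb Z}$, with neighbours joined. Let $\Lambda=\sum\lambda_a\Lambda_a$ be a dominant weight. The number of irreducibles of content $\beta$ with $\eps_a\leq\lambda_a$ for all $a$ is $\dim V(\Lambda)_{\Lambda-\beta}$. Moreover
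$$\jump_a(Y):=\eps_a(Y)+\eps_a^*(Y)+n_{aq^2}+n_{aq^{-2}}-2n_a\geq0.$$
See \cite{G} and \cite[Section 6]{LV}.

\item[(A4)] Call a word \emph{alternating} if both neighbours of a letter appear between any two of its occurrences. The calibrated modules are the modules $S(\bw)$ with $\bw$ alternating. The weights of $S(\bw)$ have multiplicity one, and they are the words obtained from $\bw$ by repeatedly interchanging adjacent letters that are not neighbours. If $\bw=\bw'\bw''$, then $S(\bw')\boxtimes S(\bw'')$ is the whole component of the restriction of $S(\bw)$ with its central character. See \cite{R}, and for general $q$ and $F$ see \cite[Section 3]{KR} together with \cite{BK}.
\end{enumerate}

An \emph{edge} is a pair $e=\{a,aq^2\}$. The two letters of an edge alternate in an alternating word $\bw$. If at least one of them occurs, let $\first(e)$ and $\last(e)$ be the letters of $e$ which occur first and last in $\bw$. They depend only on $S(\bw)$.

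Suppose that $a$ occurs in $\bw$. Let $t$ and $t'$ be the numbers of edges with $\first(e)=a$ and with $\last(e)=a$. Writing $[\,\cdot\,]$ for the truth value, we have $\eps_a^*=[t=2]$ and $\eps_a=[t'=2]$. For $e=\{a,b\}$ we have $n_b-n_a=1-[\first(e)=a]-[\last(e)=a]$. Hence
\begin{equation}\label{jump}
\jump_a S(\bw)=[t=0]+[t'=0].
\end{equation}
Part (i) of the next lemma is contained in \cite[Section 6]{LV}.

\begin{lemma}\label{move}
Let $k\geq0$.
\begin{enumerate}
\item[(i)] If $\jump_a(Y)=0$, then $K(a^k)\circ Y\cong Y\circ K(a^k)\cong\tilde f_a^kY$.
\item[(ii)] Let $\bw=\bw'a$ be alternating. Then $K(a^k)\circ S(\bw)$ has a submodule which is a quotient of $S(\bw')\circ K(a^{k+1})$. The factor module is zero unless $a\bw$ is alternating, in which case it is a quotient of $S(a\bw')\circ K(a^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (A2), a composition factor $Q$ of $(a)\circ Y$ satisfies $\eps_a(Q)\leq\eps_a(Y)+1$, with equality only for the socle. Likewise $\eps^*_a(Q)\leq\eps^*_a(Y)+1$, with equality only for the cosocle. If exactly $c$ of these two equalities hold, then
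$$0\leq\jump_a(Q)\leq\jump_a(Y)-2+c.$$
If $\jump_a(Y)=0$, it follows that $(a)\circ Y$ is irreducible with jump zero. Induction and duality give (i).

For (ii), take $Y=S(\bw)=\tilde f_aS(\bw')$. We may assume $k\geq1$. If $a\bw$ is not alternating, then $\jump_a(Y)=0$ by \eqref{jump}, and (i) applies. Otherwise $\jump_a(Y)=1$. The cosocle $S(a\bw)=\tilde f_aS(a\bw')$ of $(a)\circ Y$ then has $\eps_a=1$, so it differs from the socle $\tilde f_aY$. By the displayed inequality these are the only composition factors, and both have jump zero. Applying $K(a^{k-1})\circ-$ and (i) gives an exact sequence
\[0\to\tilde f_a^{k+1}S(\bw')\to K(a^k)\circ S(\bw)\to\tilde f_a^kS(a\bw')\to0.\qedhere\]
\end{proof}

A \emph{segment} is a word $\Ga=(c_1,\dots,c_l)$ with $c_{i+1}=\zeta c_i$ for a fixed $\zeta\in\{q^2,q^{-2}\}$, where $l\geq1$ is less than the order of $q^2$. A module of type $A$ or $B$ is \emph{$\Ga$-reduced} if none of its weights ends in one of $c_1,\dots,c_{l-1}$. For $l=1$ this is no condition. Put
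$$\Ga^k=S(\Ga)\circ\dots\circ S(\Ga)\quad(k\text{ factors}),\qquad P_k=K(c_1^k)\circ\dots\circ K(c_l^k).$$

\begin{lemma}\label{monotone}
If a nonzero $\Ga$-reduced module of type $A$ has content $c_1^{n_1}\cdots c_l^{n_l}$, then $n_1\leq\dots\leq n_l$. The module $\Ga^k$ is the only irreducible $\Ga$-reduced module with all $n_i=k$, and $\dim\hom(P_k,\Ga^k)=1$.
\end{lemma}

\begin{proof}
Apply (A3) with $\Lambda=s\Lambda_{c_l}$ and $s$ large. For contents supported on $\Ga$, the weight multiplicities are those of the $s$-th symmetric power of the natural module of $\mathfrak{sl}_{l+1}$. They equal $1$ if $n_1\leq\dots\leq n_l\leq s$, and $0$ otherwise.

The module $\Ga^k$ is $\Ga$-reduced, so its composition factors are all isomorphic. Counting shuffles, its weight $(c_1^k,\dots,c_l^k)$ has multiplicity $(k!)^l$. By (A1), this weight space is the irreducible module $K(c_1^k)\boxtimes\dots\boxtimes K(c_l^k)$. Thus $\Ga^k$ has only one composition factor, and the last claim follows by Frobenius reciprocity.
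\end{proof}

\section{The Eigenvalues $1$ and $-1$}

In this section $M$ is an irreducible $\H_n^R$-module with $\eps_a(M)=0$, and $P=M\circ K(a^k)$. Let $\De_kP$ be the generalized $(a,\dots,a)$-eigenspace of $X_{n+1},\dots,X_{n+k}$. For $a\neq\pm1$ it is $M\boxtimes K(a^k)$, but for $a=\pm1$ it has $2^k$ composition factors. The following two lemmas hold for every $a$ and take the place of irreducibility.

\begin{lemma}\label{isotypic}
As an $\H_n^R$-module, $\De_kP$ is a direct sum of copies of $M$.
\end{lemma}

\begin{proof}
Let $O=F[[t_1,\dots,t_k]]$ and $z_i=a+t_i$. The module $P_O=M\circ(z_1)\circ\dots\circ(z_k)$ is free of finite rank over $O$ and reduces to $P$. The $O$-algebra generated by the operators $X_{n+1},\dots,X_{n+k}$ on $P_O$ is finite over $O$, hence a product of local rings. Let $\iota$ be its idempotent for the point $(a,\dots,a)$. Then $\iota P_O$ is an $O$-free $\H_n^R$-module reducing to $\De_kP$.

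Extend scalars to an algebraic closure $E$ of the fraction field of $O$. In the subquotients \eqref{mackey} with $k_2>0$, one of the last $k$ letters of each weight lies in $F\setminus\{a\}$, so $\iota$ kills them. The remaining subquotients are filtered by copies of $E\otimes M$, on which $X_{n+1},\dots,X_{n+k}$ act through the tuples $(z_{w(1)}^{\pm1},\dots,z_{w(k)}^{\pm1})$ with $w\in S_k$. Each tuple occurs once, and they are distinct. So $E\otimes\iota P_O$ is a direct sum of copies of $E\otimes M$.

The annihilator of $M$ in $\H_n^R$ therefore kills $\iota P_O$, and hence $\De_kP$. The quotient of $\H_n^R$ by this annihilator is $\End_F(M)$, which proves the claim.
\end{proof}

\begin{lemma}\label{forms}
If $M$ has a nondegenerate symmetric contravariant form, then every contravariant form on $P$ is symmetric.
\end{lemma}

\begin{proof}
It suffices to show that a skew-symmetric contravariant form $B$ vanishes. Suppose $B\neq0$. The subspace $V=1\otimes(M\boxtimes K(a^k))$ generates $P$. So there is a first double coset representative $x$ for which $b(v,v')=B(v,T_xv')$ is nonzero on $V$. Then $B$ pairs $V$ nontrivially with the Mackey subquotient of $x$. Distinct generalized eigenspaces are orthogonal, so this subquotient contributes to $\De_kP$. As $\eps_a(M)=0$, we get $x=d_j$, where $j=0$ or $a=a^{-1}$.

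Since $\tau(T_{d_j})=T_{d_j}$, the form $b$ is skew-symmetric. By \eqref{twist} and Schur's Lemma, it is the tensor product of the form on $M$ with a skew-symmetric form $b'$ on $K(a^k)$ satisfying
$$b'(v,hv')=b'(\tau\phi(h)v,v')\qquad\text{for }h\in\mathcal A:=\H^A_j\otimes\H^A_{k-j}.$$

Let $R=F[X_1^{\pm1},\dots,X_k^{\pm1}]$ be the infinite-dimensional $\H^A_k$-module induced from the character $T_i\mapsto q$ of the finite Hecke algebra. Its restriction to $\mathcal A$ is the analogous module for $\mathcal A$, so $\phi(hf)=\phi(h)\phi(f)$ for $h\in\mathcal A$ and $f\in R$. By (A1), $K(a^k)$ is a quotient of $R$. Pull $b'$ back to $R$ and set $\lambda(f)=b'(1,f)$. Then
$$b'(f,g)=\lambda(\phi(f)g),\qquad\lambda\circ\phi=-\lambda,\qquad\lambda((T_i-q)R)=0\quad(i\neq j).$$

Let $\mathcal Z=R^{S_j\times S_{k-j}}$ be the center of $\mathcal A$. Let $J\subset\mathcal Z$ be the ideal generated by $g-g(a,\dots,a)$ and $\phi(g)-g(a,\dots,a)$ for all $g\in R^{S_k}$. The elements of the first kind act as zero on $K(a^k)$, and $\lambda\circ\phi=-\lambda$. Therefore $\lambda$ factors through
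$$C=R\Big/\Big(JR+\sum_{i\neq j}(T_i-q)R\Big).$$
We claim that $\phi$ acts trivially on $C$. This gives $\lambda=0$, a contradiction.

In the polynomial ring $(\mathcal Z/J)[t]$ we have
$$\prod_{i\leq j}(t-X_i)\prod_{i>j}(t-X_i)=(t-a)^k=\prod_{i\leq j}(t-X_i^{-1})\prod_{i>j}(t-X_i).$$
Cancelling the common monic factor shows that $\phi$ is trivial on $\mathcal Z/J$. So the two eigenspaces of $\phi$ on $C$ are modules over the finite-dimensional local ring $\mathcal Z/J$. Let $\mathfrak m\subset\mathcal Z$ be the maximal ideal of the point $(a,\dots,a)$. By Nakayama's Lemma, it is enough to show that $\phi$ is trivial on $C/\mathfrak mC$.

The $\mathcal A$-module $R/\mathfrak mR$ has dimension $j!(k-j)!$, so it is $K(a^j)\boxtimes K(a^{k-j})$. This is the regular module for the finite Hecke algebra of $S_j\times S_{k-j}$. Hence $C/\mathfrak mC$ is one-dimensional, and $\nu=\sum_{w\in S_j\times S_{k-j}}q^{\ell(w)}T_w$ maps it isomorphically onto the line in $R/\mathfrak mR$ on which all $T_i$ with $i\neq j$ act by $q$. This line is spanned by $1$. As $\phi$ fixes both $\nu$ and $1$, the claim follows.
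\end{proof}

\section{Removing Segments}

Call a segment $\Ga=(c_1,\dots,c_l)$ \emph{admissible} if $l=1$ or if $c_1^{-1}$ is not a letter of $\Ga$. Let $P$ be $\Ga$-reduced. Define $\De_kP$ as the sum of the weight spaces whose last $kl$ letters have the content of $\Ga^k$. It is a direct summand of the parabolic restriction of $P$, and it is exact in $P$. By Lemma \ref{monotone}, its composition factors have the form $Q\boxtimes\Ga^k$. Let $\eps_\Ga(P)$ be the largest $k$ with $\De_kP\neq0$.

\begin{lemma}\label{leibniz}
If $M$, $L$ and $L^\theta$ are $\Ga$-reduced, then so is $M\circ L$. Only those terms \eqref{mackey} contribute to $\De_k(M\circ L)$ in which each of $L_1^\theta$, $M_2$ and $L_3$ has the content of a power of $\Ga$. In particular,
$$\eps_\Ga(M\circ L)\leq\eps_\Ga(L^\theta)+\eps_\Ga(M)+\eps_\Ga(L).$$
\end{lemma}

\begin{proof}
The first claim is \eqref{mackey} with $k=1$. The weights of $L_1^\theta$, $M_2$ and $L_3$ are tails of weights of $L^\theta$, $M$ and $L$, so these three modules are $\Ga$-reduced. In a contributing term, Lemma \ref{monotone} shows that their multiplicities of $c_1,\dots,c_l$ form three weakly increasing sequences. Their sum is constant, so each is constant.
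\end{proof}

\begin{proposition}\label{top}
Let $N$ be an irreducible $\H_n^R$-module.
\begin{enumerate}
\item[(i)] $N$ has a nondegenerate symmetric contravariant form. In particular, $N\cong N^\tau$.
\item[(ii)] Let $\Ga$ be admissible, let $N$ be $\Ga$-reduced, and put $k=\eps_\Ga(N)$. Then $\De_kN\cong N'\boxtimes Z_N$, where $N'$ is irreducible and the socle and cosocle of $Z_N$ are both isomorphic to $\Ga^k$. If $l>1$, then $Z_N\cong\Ga^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n$. Part (i) is trivial for $n=0$, and (ii) is trivial for $k=0$. Let $k>0$ and choose an irreducible submodule $N'\boxtimes\Ga^k$ of $\De_kN$. Then $N$ is a quotient of $P=N'\circ\Ga^k$. A weight of $N'$ ending in $c_i$ with $i<l$ would give $N$ a tail whose content contradicts Lemma \ref{monotone}. So $N'$ is $\Ga$-reduced, and $\eps_\Ga(N')=0$ because $k$ is maximal.

If $l>1$, all weights of $(\Ga^k)^\theta$ end in $c_1^{-1}$, which is not a letter of $\Ga$. Lemma \ref{leibniz} gives $\De_kP\cong N'\boxtimes\Ga^k$, and (ii) follows.

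Let $l=1$. By Lemma \ref{isotypic}, $\De_kN\cong N'\boxtimes Z_N$ for some $Z_N$. By induction (i) holds for $N'$. Hence $\De_k(N^\tau)\cong N'\boxtimes Z_N^\tau$ contains $N'\boxtimes\Ga^k$, and we can fix a surjection $g:P\to N^\tau$. For any nonzero $f:P\to N$, the form $\langle f(x),g(y)\rangle$ on $P$ is contravariant, with left radical $\ker f$ and right radical $\ker g$. It is symmetric by Lemma \ref{forms}. So $\ker f=\ker g$, and the form descends to a nondegenerate symmetric form on $N$.

Since all nonzero $f$ have the same kernel, $\hom(\Ga^k,Z_N)\cong\hom(P,N)$ is one-dimensional. As $Z_N\cong Z_N^\tau$, this proves (ii). It also proves (i), because for $n>0$ some letter $a$ has $\eps_a(N)>0$.
\end{proof}

We keep the notation $N'$ and $Z_N$, the segment being understood. By Lemma \ref{monotone} for $l>1$, and by (ii) for $l=1$, the space $\hom(P_k,Z_N)$ is one-dimensional. Frobenius reciprocity therefore gives, for every module $Q$ of the appropriate rank,
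\begin{equation}\label{remove}
\hom(Q\circ P_k,N)\cong\begin{cases}\hom(Q,N')&\text{if }k=\eps_\Ga(N),\\0&\text{if }k>\eps_\Ga(N).\end{cases}
\end{equation}
In particular, $N$ is a quotient of $N'\circ P_k$ for $k=\eps_\Ga(N)$.

\section{Multiplicity One}

We first choose the segment to be removed. For an edge $e=\{a,b\}$ put $e^{-1}=\{a^{-1},b^{-1}\}$. An equation involving $\first(e)$ counts as false if $e$ does not meet $\supp L$.

\begin{lemma}\label{choice}
Let $L$ be a calibrated $\H_m^A$-module satisfying $(*)$, with $m\geq1$. There are an admissible segment $\Ga=(c_1,\dots,c_l)$ and a neighbour $c_0\notin\Ga$ of $c_1$ such that, with $e_i=\{c_i,c_{i+1}\}$,
\begin{enumerate}
\item[(i)] $L$ has a weight of the form $\bw_0\Ga$;
\item[(ii)] $\first(e_i)=c_i$ and $\first(e_i^{-1})=c_{i+1}^{-1}$ for $1\leq i<l$;
\item[(iii)] at least one of the two equations in (ii) fails for $i=0$.
\end{enumerate}
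\end{lemma}

\begin{proof}
Orient every edge $e$ meeting $\supp L$ towards $\last(e)$. A letter ends some weight of $L$ if and only if both its edges point towards it; call such a letter a \emph{sink}. Call an arrow $a\to b$ \emph{neutral} if $\first\{a,b\}=a$ and $\first\{a^{-1},b^{-1}\}=b^{-1}$. By $(*)$, every connected component of $\supp L$ has two boundary edges. They point inwards and are not neutral.

Start at any arrow which is not neutral, and follow the arrows until a sink is reached. Let $c_0\to c_1$ be the last arrow on this path which is not neutral, and let $c_1\to\dots\to c_l$ be the rest of the path. Then (ii) and (iii) hold. After the final occurrence of $c_l$ has been moved to the end and deleted, $c_{l-1}$ is a sink, and so on. This gives (i). It remains to see that some segment obtained in this way is admissible.

Suppose that such a $\Ga$ is not admissible, so $l>1$ and $c_1^{-1}=c_s$ for some $s$. If $s<l$, then $c_0^{-1}=c_{s+1}$, and the equations (ii) for $i=s$ coincide with those for $i=0$. This contradicts (iii). So $s=l$, and the midpoint of $\Ga$, which is a letter or an edge, is fixed by inversion. Segments with different initial arrows $c_0\to c_1$ share no inner edge, so they have different midpoints.

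Now fix a coset meeting $\supp L$, and assume that none of the segments obtained in it is admissible. Inversion then acts on this coset as a reflection. Each component of the support gives two segments, one from each boundary edge. A reflection has one fixed point on a line and two on a cycle. This already proves the lemma if $q$ is not a root of unity.

Otherwise the support meets the cycle in a single arc, there are exactly two segments, and their midpoints are the two fixed points. By $(*)$, some edge $e$ of the cycle does not meet the arc. Then $e^{-1}$ lies in the arc between the two fixed points, and it is not neutral since $\first(e)$ is undefined. The two initial arrows found so far lie outside this part of the arc and point towards it, so they cannot be reached from $e^{-1}$. Starting at $e^{-1}$ thus gives a third segment, a contradiction.
\end{proof}

\begin{proposition}\label{reduce}
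Let $L$ be as in Lemma \ref{choice}, and let $M$ be an irreducible $\H_n^R$-module. There is an admissible segment $\Ga$ with letters in $\supp L$ such that $M$ and $M\circ L$ are $\Ga$-reduced and the following holds. Every irreducible quotient $N$ of $M\circ L$ has $s:=\eps_\Ga(N)\geq1$, and
$$\dim\hom(M\circ L,N)\leq\dim\hom(M'\circ L_s,N'),$$
where $L_s$ is a calibrated module with $\supp L_s\subseteq\supp L$ which depends on $N$ only through $s$.
\end{proposition}

\begin{proof}
Let $(c_1,\dots,c_l)$ be the segment of Lemma \ref{choice}. For $1\leq i<l$ we have
$$\last(e_{i-1})=\first(e_i)=c_i,\qquad\last(e_i)\neq c_i,\qquad\first(e_i^{-1})\neq c_i^{-1}.$$
Together with \eqref{jump}, this gives
\begin{equation}\label{harmless}
\jump_{c_i}(L)=\eps_{c_i}(L)=\eps_{c_i}(L^\theta)=0\qquad(1\leq i<l).
\end{equation}

Suppose first that $k:=\eps_a(M)>0$ for some $a=c_i$ with $1\le i<l$. We then take $\Ga=(a)$. By Lemma \ref{move}(i), $M\circ L$ is a quotient of
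$$M'\circ K(a^k)\circ L\cong M'\circ L\circ K(a^k).$$
So $s\geq k$, while $s\leq k$ by Lemma \ref{leibniz}. By \eqref{remove} we can take $L_s=L$.

In the remaining case we take $\Ga=(c_1,\dots,c_l)$. Now $M$ is $\Ga$-reduced, and so are $L$ and $L^\theta$ by \eqref{harmless}. Since $\Ga^2$ has a weight which is not alternating, we have $\eps_\Ga(L)=1$ and $j:=\eps_\Ga(L^\theta)\in\{0,1\}$. Put $k=\eps_\Ga(M)$. The embedding of $M\boxtimes L$ into $N$ and Lemma \ref{leibniz} give $1\leq s\leq j+k+1$.

\emph{Case 1: $s=j+k+1$.} Only the triple $(jl,kl,l)$ contributes to $\De_s(M\circ L)$. By (A4) and Lemma \ref{monotone}, the relevant component of the restriction of $L$ is $(\Ga^j)^\theta\boxtimes L_s\boxtimes\Ga^1$ with $L_s$ calibrated. Hence
$$\De_s(M\circ L)\cong(M'\circ L_s)\boxtimes(\Ga^j\circ Z_M\circ\Ga^1).$$
A nonzero map $M\circ L\to N$ is surjective. It stays surjective after applying $\De_s$ and composing with a fixed surjection $\De_sN\to N'\boxtimes\Ga^s$. We obtain an injection
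$$\hom(M\circ L,N)\hookrightarrow\hom(M'\circ L_s,N')\otimes\hom(\Ga^j\circ Z_M\circ\Ga^1,\Ga^s).$$
The last factor is one-dimensional. For $l>1$ this holds because $Z_M\cong\Ga^k$. For $l=1$, Frobenius reciprocity and (A1) identify the factor with $\hom(Z_M,\Ga^k)$, and Proposition \ref{top} applies.

\emph{Case 2: $s\leq j+k$.} The module $M\circ L$ is a quotient of $M'\circ P_k\circ L$. We use Lemma \ref{move}(ii) to move $K(c_l^k),\dots,K(c_1^k)$, in this order, to the right of $L=S(\bw_0\Ga)$. When $K(c_i^k)$ is to be moved, the calibrated factor in each subquotient is $S(\bu\,\bw_0c_1\cdots c_i)$, where $\bu$ is the subword of $(c_{i+1},\dots,c_l)$ formed by the letters put in front so far. The final $c_i$ is deleted. Then either $K(c_i^{k+1})$ appears on the right, or $c_i$ is put in front and $K(c_i^k)$ appears on the right.

The second alternative requires both neighbours of $c_i$ to precede its first occurrence in $\bu\,\bw_0c_1\cdots c_i$. For $i<l$ this forces $c_{i+1}$ to occur in $\bu$, because $\first(e_i)=c_i$. For $i=1$ it also forces $\first(e_0)=c_0$.

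It follows that $P_k\circ L$ is filtered by quotients of the modules
$$S(c_{t+1}\cdots c_l\,\bw_0)\circ K(c_1^{k+1})\circ\dots\circ K(c_t^{k+1})\circ K(c_{t+1}^k)\circ\dots\circ K(c_l^k),\qquad0\leq t\leq l.$$
Each $t$ occurs at most once, and $t=0$ occurs only if $\first(e_0)=c_0$. For $0<t<l$, Lemma \ref{monotone} shows that no tail of a weight of $N$ has the content of these Kato factors. By left exactness, $\dim\hom(M\circ L,N)$ is therefore at most
\begin{equation}\label{two}
\dim\hom(M'\circ S(\bw_0)\circ P_{k+1},N)+\dim\hom(M'\circ S(\Ga\bw_0)\circ P_k,N),
\end{equation}
where the second term is present only if $t=0$ occurs.

If $j=1$, then $L$ has a weight beginning with $(c_l^{-1},\dots,c_1^{-1})$, so $\first(e_0^{-1})=c_1^{-1}$. By Lemma \ref{choice}(iii), the second term of \eqref{two} is absent. As $s\leq k+1$, \eqref{remove} shows that $s=k+1$ and that we can take $L_s=S(\bw_0)$.

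If $j=0$, then $s\leq k$, and the first term vanishes by \eqref{remove}. So the second term is present, $s=k$, and we can take $L_s=S(\Ga\bw_0)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
We prove the first inequality by induction on $n+m$. For $m=0$ it is Schur's Lemma. For $m\geq1$ we may assume that $N$ is a quotient of $M\circ L$. In Proposition \ref{reduce}, the module $L_s$ again satisfies $(*)$, and $N'$ has smaller rank than $N$. So the inductive hypothesis applies.

By \eqref{dual} and Proposition \ref{top}(i), $\hom(N,M\circ L)\cong\hom(M\circ L^\theta,N)$. As $L^\theta$ is calibrated and satisfies $(*)$, the second inequality follows from the first.
\end{proof}

\begin{remark}
The conclusion of Theorem A also holds for the modules $L=K(a^m)$ of \cite{M}, including $a=\pm1$. Indeed, for $k=\eps_a(M)$ the module $M\circ L$ is a quotient of $M'\circ K(a^{k+m})$. All irreducible quotients of the latter have $\eps_a=k+m$, so \eqref{remove} applies.
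\end{remark}

\section{The Extended Algebra and Counterexamples}

For $r=p$, the algebra $\H_n$ is generated by $\H_n^R$ and $X_0^{\pm1}$, where $T_0X_0T_0=X_0X_1$ and $X_0$ commutes with the other generators. Parabolic induction commutes with restriction to $\H_n^R$. In the Mackey filtration for $\H_n$, the operator $X_0$ is in addition multiplied by the lattice operators which get inverted.

Let $\psi$ be conjugation by $X_0$. We use Clifford theory as in \cite[Section 1.1]{M}. An irreducible $\H_n$-module $N$ stays irreducible over $\H_n^R$ if $N\not\cong N^\si$. Otherwise it restricts to $N_+\oplus N_+^\psi$, with non-isomorphic irreducible summands. Every irreducible $\H_n^R$-module arises in one of these two ways.

\begin{lemma}\label{psi}
Let $L$ be as in Theorem A, with $-1\notin\supp L$. Let $M$ and $N$ be irreducible over $\H_n^R$ and $\H^R_{n+m}$. If both $N$ and $N^\psi$ are quotients of $M\circ L$, then $N\cong N^\psi$.
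\end{lemma}

\begin{proof}
We use induction on $n+m$, the case $m=0$ being clear. Take $\Ga$ from Proposition \ref{reduce}. The modules $N$ and $N^\psi$ have the same $s$, and $(N^\psi)'\cong(N')^\psi$. So $N'$ and $(N')^\psi$ are both quotients of $M'\circ L_s$, and they are isomorphic by induction. Thus $N'$ is the restriction of a module $E\not\cong E^\si$ for the extended algebra.

In the Mackey terms contributing to $\De_s(E\circ\Ga^s)$ no letter is inverted, except when $\Ga=(1)$. In either case all composition factors of $\De_s(E\circ\Ga^s)$ are isomorphic to $E\boxtimes\Ga^s$. Now $N$ occurs in the restriction of a composition factor $Q$ of $E\circ\Ga^s$. Since $\De_sQ\neq0$, we have $Q\not\cong Q^\si$. Hence $Q$ restricts to $N$, and $N\cong N^\psi$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $M_+\subseteq M$ and $N_+\subseteq N$ be irreducible submodules for $\H_n^R$ and $\H^R_{n+m}$. As $M_+\circ L$ generates $M\circ L$, restriction embeds $\hom(M\circ L,N)$ into $\hom_{\H^R_{n+m}}(M_+\circ L,N)$. By Theorem A, this space has dimension at most $2$. Equality requires that $N\cong N^\si$ and that both $N_+$ and $N_+^\psi$ are quotients of $M_+\circ L$. Lemma \ref{psi} then gives $-1\in\supp L$.

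If $M\not\cong M^\si$, then $M=M_+$. Nonzero maps to $N$ are surjective, so the projection onto $N_+$ embeds $\hom(M\circ L,N)$ into $\hom_{\H^R_{n+m}}(M_+\circ L,N_+)$. This space has dimension at most $1$. The last assertion is the following example.
\end{proof}

\begin{example}
Let $F=\mathbb C$ and $p,q>1$. Let $U$ be the calibrated $\H_9^A$-module of the $3\times3$ square whose box $(i,j)$ carries the letter $-q^{2(j-i)}$. Then $U^\theta\cong U$, and $X_1$ and $X_9$ act on $U$ as $-1$. So $U$ restricts to $(-1)\boxtimes L$ for a calibrated $\H_8^A$-module $L$. Write $F_b$ for the $\H_0$-module on which $X_0=b$. The two-dimensional $\H_1$-module
$$M=F_1\circ(-1)\cong F_{-1}\circ(-1)$$
is irreducible \cite[Example 1.4]{M}.

We first show that $F_1\circ U$ is semisimple and isomorphic to $F_{-1}\circ U$. For $|z|=1$, let $U_z$ be the twist of $U$ by $X_i\mapsto zX_i$. Choose an inner product on $U$ for which $T_1,\dots,T_8$ are self-adjoint. The element $T_8\cdots T_1T_1\cdots T_8$ acts as $X_9X_1^{-1}=1$. So the length zero generator $X_1T_1\cdots T_8$ acts unitarily, and $U_z$ is a unitary module. By \cite[Proposition 4.19]{O}, $\mathbf 1\circ U_z$ is a unitary $\H_9^R$-module, on an inner product space independent of $z$. In particular $F_1\circ U$ is semisimple over $\H_9^R$, and hence over $\H_9$ by Clifford theory.

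For $z\neq\pm1$, the module $\mathbf 1\circ U_z$ is irreducible and $F_1\circ U_z$ is self-dual \cite[Lemma 7.2, Corollary 4.12]{M}. Its dual is $F_{-z^9}\circ U_{z^{-1}}$. By Schur's Lemma, an isomorphism between these two modules can be scaled to be unitary. Passing to a convergent subsequence as $z\to1$ gives $F_1\circ U\cong F_{-1}\circ U$.

Inverting the first two letters of a weight of $U$ shows that $X_1$ has an eigenvalue other than $-1$ on $F_1\circ U$. Choose an irreducible summand $N$ on which such an eigenvalue occurs. It contains copies $U_\pm$ of $F_{\pm1}\boxtimes U$. They give two nonzero maps $M\boxtimes L\to N$, with images $U_\pm+T_0U_\pm$. If the maps were proportional, their common image would be $U_+\oplus U_-$ by dimension. This space would then be stable under all of $\H_9$, forcing $X_1=-1$ on $N$. Hence $\dim\hom(M\circ L,N)=2$.
\end{example}

We finish by showing that both hypotheses on $L$ in Theorem A matter.

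\begin{example}
Let $F=\mathbb C$. Suppose that $D$ is an irreducible module of type $A$, supported in one coset, such that $S_3$ acts on $D\circ D\circ D$ by module automorphisms and its two-dimensional representation occurs. Multiply all letters of $D$ by a generic scalar. Then $L=D^\theta\circ D\cong D\circ D^\theta$ is irreducible. By the proof of \cite[Lemma 7.2]{M}, so is $M=\mathbf 1\circ D$, and therefore $M\cong M^\tau\cong\mathbf 1\circ D^\theta$. Thus
$$M\circ L\cong\mathbf 1\circ D^\theta\circ D\circ D\cong\mathbf 1\circ D\circ D\circ D$$
has a direct summand $Q\oplus Q$ with $Q\neq0$. Its cosocle is not multiplicity-free.

If $q^2$ has finite order $e\geq3$, Kleshchev and Muth \cite{KM} provide a calibrated $\H_e^A$-module $D$ with $\End(D\circ D\circ D)\cong\mathbb CS_3$. Here $L$ is calibrated, but $(*)$ fails.

If $q$ is not a root of unity, take Leclerc's $\H_8^A$-module $D$ \cite{Le}. The self-dual module $D\circ D$ has two non-isomorphic composition factors, so it is semisimple. Its $R$-matrix $\rho$ has scalar square, satisfies the braid relation, and is not scalar \cite[Corollary 3.3]{KKKO}. As $\End(D\circ D)$ has no nonzero nilpotent elements, we can normalize $\rho^2=1$, which gives an action of $S_3$. By \cite[Lemma 3.1]{KKKO}, applied to an eigenspace of $\rho$, the two generators act differently. So the two-dimensional representation occurs. Here $(*)$ holds, but $L$ is not calibrated.
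\end{example}

In both parts of the last example $L\circ L$ is reducible. We leave open whether Theorem A holds for $\H_n^R$ whenever $L\circ L$ is irreducible.

\end{document}
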